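\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}

\title[Spectra for mildly restricted approximation]
{An elementary approach to the spectra for mildly restricted approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The exponent $\mu_{n,\ell}(\alpha)$ measures how close $x\cdot\alpha$
  comes to an integer when the height of $x\in\Z^n$ has to be attained
  among its first $\ell$ coordinates only. Bugeaud and Kristensen proved
  that it equals $n$ almost everywhere and, using Hausdorff measures,
  that it takes every real value $\mu\ge\ell+1$ uncountably often. We
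  give a short proof which needs only the convergence Borel--Cantelli
  lemma, Minkowski's theorem and continued fractions. In the delicate
  range $\ell+1\le\mu<n$, the last $n-\ell$ coordinates of $\alpha$ are
  explicit series, and almost every choice of the other coordinates
  gives the exponent $\mu$. We also show that
  $(\mu_{n,1},\dots,\mu_{n,n})$ can be any non-decreasing sequence in
  $[n,\infty]$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We write $\norm{t}$ for the distance from $t$ to $\Z$, and
$H(x)=\max_i|x_i|$ for the height of an integer vector $x$. The classical
exponent $w_n(\alpha)$ of a vector $\alpha\in\R^n$ is the supremum of
those $w$ for which
\begin{equation}
  \label{eq:def}
  0<\norm{x\cdot\alpha}\le H(x)^{-w}
\end{equation}
holds for infinitely many $x\in\Z^n$.

Schmidt \cite{Sch} and Thurnheer \cite{Th} studied \eqref{eq:def} for $x$
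confined to a cone, and Bugeaud and Kristensen \cite{BK} placed their work
in the following framework. For $1\le\ell<n$, let
\[
  \cC_{n,\ell}=\{(u,v)\in\Z^{\ell}\times\Z^{n-\ell} : H(v)<H(u)\},
\]
and put $\cC_{n,n}=\Z^n\setminus\{0\}$. Then $\mu_{n,\ell}(\alpha)$ is the
supremum of those $w$ for which \eqref{eq:def} holds for infinitely many
$x\in\cC_{n,\ell}$. The cones increase with $\ell$, so that
\begin{equation}
  \label{eq:chain}
  \mu_{n,1}(\alpha)\le\mu_{n,2}(\alpha)\le\dots\le\mu_{n,n}(\alpha)
  =w_n(\alpha).
\end{equation}
We call $\alpha$ \emph{totally irrational} if $1,\alpha_1,\dots,\alpha_n$
are linearly independent over $\Q$. The \emph{spectrum} of $\mu_{n,\ell}$
is the set of its values at totally irrational vectors.

While $w_n$ is never less than $n$, the main theorem of \cite{BK} shows
that the spectrum of $\mu_{n,\ell}$ contains all of $[\ell+1,\infty)$.
After work of Moshchevitin \cite{Mo} and Roy \cite{Roy} on the case $n=2$,
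Champagne and Roy \cite{CR} used parametric geometry of numbers to show
that its least element is $(\ell+\sqrt{\ell^2+4\ell})/2$ when $\ell<n$.
Our aim is to give a short and elementary proof of the theorem of Bugeaud
and Kristensen.

\section{Results}
\label{sec:results}

The statement to be proved is Theorem 1 of \cite{BK}.

\begin{thm}[Bugeaud and Kristensen]
  \label{thm:main}
  Let $1\le\ell\le n$ be integers.
  \begin{enumerate}
  \item[(i)] Almost every $\alpha\in\R^n$ satisfies
    $\mu_{n,\ell}(\alpha)=n$.
  \item[(ii)] Every real number $\mu\ge\ell+1$ is equal to
    $\mu_{n,\ell}(\alpha)$ for uncountably many totally irrational
    $\alpha\in\R^n$.
  \end{enumerate}
\end{thm}

The difficulty lies in (ii), above all for $\mu<n$. The only earlier proof
known to us is the original one. It establishes two divergence theorems of
Khintchine--Groshev type, one of them for an auxiliary inhomogeneous
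exponent, and converts them into statements on Hausdorff measures by the
mass transference and slicing theorems of Beresnevich and Velani
\cite{BV1,BV2}. An existence theorem of Davenport and Schmidt \cite{DS}
then supplies the last $n-\ell$ coordinates of $\alpha$. We use none of
these results. The range $\mu<n$ is covered instead by the following
construction.

\begin{thm}
  \label{thm:small}
  Let $\ell\ge1$ and $\ell+1\le\mu<n$. Put
  \[
    m=n-\ell,\qquad \sigma=\frac{\mu-\ell-1}{m-1},\qquad
    T_k=2^{k!},\qquad q_k=2^{k+\lfloor\sigma k!\rfloor},
  \]
  and
  \[
    \beta=\sum_{k\ge1}\frac{1}{T_k^{\ell+1}}
    \Bigl(1,\frac1{q_k},\dots,\frac1{q_k^{m-1}}\Bigr)\in\R^m .
  \]
  For almost every $\theta\in\R^\ell$, the vector $\alpha=(\theta,\beta)$
  is totally irrational and
  \[
    \mu_{n,1}(\alpha)=\dots=\mu_{n,\ell}(\alpha)=\mu .
  \]
\end{thm}

The plan of first fixing the last coordinates very close to rationals, and
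then choosing the others, is due to Schmidt \cite[Remark F]{Sch} and is
followed in \cite{BK}. There, the value $\mu$ comes from taking the first
coordinates in an exceptional set, and the work consists in showing that
this set is large. The new point here is to build $\mu$ into the last
coordinates, so that the first ones may be generic.

The same tools also allow us to prescribe all the exponents in
\eqref{eq:chain} at once.

\begin{thm}
  \label{thm:joint}
  Let $n\ge2$ and $n\le\mu_1\le\dots\le\mu_n\le\infty$. Then uncountably
  many totally irrational $\alpha\in\R^n$ satisfy
  $\mu_{n,\ell}(\alpha)=\mu_\ell$ for $\ell=1,\dots,n$.
\end{thm}

In particular, the gaps in \eqref{eq:chain} are arbitrary, which is
Theorem 2 of \cite{BK}. The proof of Theorem \ref{thm:main} occupies
Sections \ref{sec:metric} and \ref{sec:small}. It does not depend on
Theorem \ref{thm:joint}, which is proved in Section \ref{sec:joint}.

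We take two classical facts from \cite{Ca}. The first is Minkowski's
theorem on linear forms: if $\theta\in\R^d$, $0<\delta<1$, and
$A_1,\dots,A_d$ are positive with $A_1\cdots A_d\,\delta\ge1$, then some
non-zero $u\in\Z^d$ satisfies $\norm{u\cdot\theta}\le\delta$ and
$|u_i|<A_i$ for all $i$. The second is that the denominators $s_k$ of the
convergents of an irrational number $\xi=[a_0;a_1,a_2,\dots]$ satisfy, for
$k\ge1$, the recurrence $s_{k+1}=a_{k+1}s_k+s_{k-1}$ and
\begin{equation}
  \label{eq:cf}
  \frac1{2s_{k+1}}<\norm{s_k\xi}=\min_{0<q<s_{k+1}}\norm{q\xi}
  <\frac1{s_{k+1}} .
\end{equation}
The Lebesgue measure of $S\subset\R/\Z$ is written $|S|$. The notation
$a\ll b$ means $a=O(b)$, and $a\asymp b$ means $a\ll b\ll a$.

\section{Generic and large values of the exponents $\mu_{n,\ell}$}
\label{sec:metric}

The following standard lemma is all the metrical theory needed for Theorem
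\ref{thm:main}.

\begin{lem}
  \label{lem:bc}
  Let $1\le d\le n$.
  \begin{enumerate}
  \item[(a)] Let $(u^{(j)},S_j)$ be a countable family of non-zero vectors
    $u^{(j)}\in\Z^d$ and Borel sets $S_j\subset\R/\Z$ with
    $\sum_j|S_j|<\infty$. For almost every $\theta\in\R^d$, only finitely
    many $j$ satisfy $u^{(j)}\cdot\theta\in S_j$.
  \item[(b)] Fix $\gamma\in\R^{n-d}$. For almost every $\theta\in\R^d$ and
    every $\epsilon>0$, the quantity $\norm{u\cdot\theta+v\cdot\gamma}$ is
    non-zero for all $(u,v)\in\Z^d\times\Z^{n-d}$ with $u\ne0$, and
    exceeds $H(u,v)^{-n-\epsilon}$ for all but finitely many of them.
  \end{enumerate}
\end{lem}

\begin{proof}
  If $u\ne0$ and $\theta$ is uniformly distributed in a unit cube with
  integer vertices, then $u\cdot\theta$ is uniformly distributed in
  $\R/\Z$. Thus (a) is the Borel--Cantelli lemma. For (b), discard
  countably many hyperplanes and apply (a), for each rational
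  $\epsilon>0$, to the intervals with centre $-v\cdot\gamma$ and radius
  $H(u,v)^{-n-\epsilon}$.
\end{proof}

To force a solution into the cone, we lengthen one side of Dirichlet's
box. This device is Schmidt's \cite{Sch}, and it is already observed in
\cite[Section 6]{BK} that it yields Theorem \ref{thm:main}(i).

\begin{lem}
  \label{lem:box}
  For almost every $\theta\in\R^d$, every $\epsilon>0$ and every
  sufficiently large $T$, there is $u\in\Z^d$ with
  \[
    T<|u_1|\le T^{1+\epsilon},\qquad |u_i|\le T\quad(2\le i\le d),\qquad
    \norm{u\cdot\theta}\le T^{-d-\epsilon}.
  \]
\end{lem}

\begin{proof}
  Minkowski's theorem gives $u\ne0$ satisfying all the upper bounds. If
  $|u_1|\le T$, then $\norm{u\cdot\theta}\le H(u)^{-d-\epsilon}$. By Lemma
  \ref{lem:bc}(b) with $n=d$, this confines $u$ to a finite set,
  independent of $T$, on which $\norm{u\cdot\theta}$ does not vanish. For
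  large $T$, this contradicts $\norm{u\cdot\theta}\le T^{-d-\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
  Take $d=n$. For almost every $\alpha$, Lemma \ref{lem:bc}(b) shows that
  $\alpha$ is totally irrational with $w_n(\alpha)\le n$, and Lemma
  \ref{lem:box} gives $\mu_{n,1}(\alpha)\ge(n+\epsilon)/(1+\epsilon)$ for
  every $\epsilon>0$. Now use \eqref{eq:chain}.
\end{proof}

Large values are obtained by adding generic coordinates to a
one-dimensional example. This is a familiar procedure; see \cite{Mo2} for
a recent use of it in another problem.

\begin{prop}
  \label{prop:large}
  For every real $\mu\ge n$, uncountably many totally irrational
  $\alpha\in\R^n$ satisfy $\mu_{n,1}(\alpha)=w_n(\alpha)=\mu$.
\end{prop}

\begin{proof}
  Define $\xi=[0;a_1,a_2,\dots]$ by choosing each $a_{k+1}$ to be
  $\lceil s_k^{\mu-1}\rceil$ or $\lceil s_k^{\mu-1}\rceil+1$. Then
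  $s_{k+1}\asymp s_k^{\mu}$, so $w_1(\xi)=\mu$ by \eqref{eq:cf}. There are
  uncountably many such $\xi$, which settles the case $n=1$. If $n\ge2$,
  take $\alpha=(\xi,\theta)$, with $\theta\in\R^{n-1}$ given by Lemma
  \ref{lem:bc}(b) for $\gamma=\xi$. Then $\alpha$ is totally irrational.
  The non-zero vectors $(x_1,0,\dots,0)$ lie in $\cC_{n,1}$ and give the
  exponent $\mu$, while the remaining vectors give at most $n\le\mu$.
\end{proof}

\section{A construction for small values of the exponents $\mu_{n,\ell}$}
\label{sec:small}

The idea behind Theorem \ref{thm:small} is as follows. As $v$ runs over
the vectors of height at most $T=T_k$, the $k$th term of the series for
$v\cdot\beta$ fills an arithmetic progression around $0$, of length about
$T^{-\ell}$ and step about $T^{-\mu}$. For generic $\theta$, the numbers
$u\cdot\theta$ first enter this range modulo $1$ when $H(u)$ is about $T$.
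At that height they can be cancelled to within one step.

\begin{proof}[Proof of Theorem \ref{thm:small}]
  We have $m\ge2$ and $0\le\sigma<1$. Hence $q_k\to\infty$, and
  $q_k\le T_k$ for large $k$. The numbers $Q_k=T_k^{\ell+1}q_k^{m-1}$ are
  increasing powers of $2$. Since $T_{k+1}=T_k^{k+1}$, we have, as
  $k\to\infty$,
  \begin{equation}
    \label{eq:sizes}
    q_k^{m-1}=T_k^{\mu-\ell-1+o(1)},\qquad Q_k=T_k^{\mu+o(1)},\qquad
    Q_{k-1}=T_k^{o(1)} .
  \end{equation}
  For $v\in\Z^m$, put $P_v(X)=v_1X^{m-1}+\dots+v_{m-1}X+v_m$. Then
  $v\cdot\beta=\sum_kP_v(q_k)/Q_k$, and $|P_v(q_k)|\le mH(v)q_k^{m-1}$.
  Therefore, for every $k\ge2$,
  \begin{equation}
    \label{eq:key}
    v\cdot\beta=\frac{a}{Q_{k-1}}+\frac{P_v(q_k)}{Q_k}
    +O\bigl(H(v)\,T_{k+1}^{-2}\bigr)\qquad\text{with } a\in\Z,
  \end{equation}
  where the implied constant depends only on $m$.

  \smallskip
  \emph{Linear independence.} Fix $v\ne0$. For large $k$ we have
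  $P_v(q_k)\ne0$, so the middle term in \eqref{eq:key} is at least $1/Q_k$
  in absolute value. It is also $O(T_k^{-2})=o(1/Q_{k-1})$, and the last
  term is $o(1/Q_k)$. Hence $0<|Q_{k-1}\,v\cdot\beta-a|<1$ for large $k$,
  and $v\cdot\beta\notin\Z$. Together with Lemma \ref{lem:bc}(b), this
  shows that $\alpha=(\theta,\beta)$ is totally irrational for almost
  every $\theta$.

  \smallskip
  \emph{The lower bound.} Let $\theta$ also be as in Lemma \ref{lem:box},
  with $d=\ell$. Fix $\epsilon>0$ and, for large $k$, let $u$ be the
  vector given by that lemma for $T=T_k$. Changing the sign of $u$ if
  necessary, we have $u\cdot\theta\equiv-r\pmod1$ with
  $0\le r\le T_k^{-\ell}$. The integer $\lfloor rQ_k\rfloor$ lies between
  $0$ and $T_kq_k^{m-1}$. Expanding it in base $q_k$, with no restriction
  on the leading digit, we obtain
  \[
    \lfloor rQ_k\rfloor=P_v(q_k),\qquad 0\le v_1\le T_k,\qquad
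    0\le v_2,\dots,v_m<q_k .
  \]
  Thus $H(v)\le T_k<|u_1|$, and $x=Q_{k-1}(u,v)$ belongs to $\cC_{n,1}$.
  By \eqref{eq:sizes} and \eqref{eq:key},
  \[
    T_k<H(x)\le T_k^{1+\epsilon+o(1)},\qquad
    0<\norm{x\cdot\alpha}\ll
    Q_{k-1}\Bigl(\frac1{Q_k}+\frac{T_k}{T_{k+1}^{2}}\Bigr)
    =T_k^{-\mu+o(1)} .
  \]
  Hence $\mu_{n,1}(\alpha)\ge\mu/(1+\epsilon)$ for every $\epsilon>0$,
  that is, $\mu_{n,1}(\alpha)\ge\mu$.

  \smallskip
  \emph{The upper bound.} Fix a rational $\epsilon>0$ such that
  $\nu=(1+\epsilon)\mu$ is less than $n$. For $h\ge1$, put
  \[
    S_h=\bigl\{t\in\R/\Z : \norm{t+v\cdot\beta}\le h^{-\nu}
    \text{ for some } v\in\Z^m \text{ with } H(v)\le h\bigr\}.
  \]
  Let $h$ be large, and define $k$ by $T_k\le h^n<T_{k+1}$. Then
  $Q_{k-1}=h^{o(1)}$, and the error term in \eqref{eq:key} is
  $O(h^{1-2n})=O(h^{-\nu})$. So every element of $S_h$ lies within
  $O(h^{-\nu})$ of one of the points
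  \[
    \frac{a}{Q_{k-1}}+\frac{b}{Q_k},\qquad a,b\in\Z,\quad
    0\le a<Q_{k-1},\quad |b|\le mhq_k^{m-1}.
  \]
  If $T_k\le h^{1+\epsilon}$, we cover $S_h$ using one interval for each
  pair $(a,b)$. Since $\mu\ge\ell+1$, this gives
  \[
    |S_h|\ll Q_{k-1}\,h\,q_k^{m-1}h^{-\nu}
    \le h^{1+(1+\epsilon)(\mu-\ell-1)-\nu+o(1)}
    =h^{1-(1+\epsilon)(\ell+1)+o(1)} .
  \]
  If $T_k>h^{1+\epsilon}$, we use a single interval for each $a$, and get
  \[
    |S_h|\ll Q_{k-1}\bigl(h\,T_k^{-\ell-1}+h^{-\nu}\bigr)
    \le h^{1-(1+\epsilon)(\ell+1)+o(1)} .
  \]
  In both cases $|S_h|\ll h^{-\ell-\epsilon}$, so the sum of $|S_{H(u)}|$
  over all non-zero $u\in\Z^\ell$ converges. By Lemma \ref{lem:bc}(a), for
  almost every $\theta$, only finitely many $u$ satisfy
  $u\cdot\theta\in S_{H(u)}$.

  Now if $x=(u,v)\in\cC_{n,\ell}$ and
  $\norm{x\cdot\alpha}\le H(x)^{-\nu}$, then $H(v)<H(u)=H(x)$, and so
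  $u\cdot\theta\in S_{H(u)}$. This leaves finitely many $u$, and hence
  finitely many $x$. Thus $\mu_{n,\ell}(\alpha)\le(1+\epsilon)\mu$ for
  almost every $\theta$. Letting $\epsilon\to0$ and using
  \eqref{eq:chain}, we obtain the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
  Apply Proposition \ref{prop:large} and \eqref{eq:chain} if $\mu\ge n$,
  and Theorem \ref{thm:small} if $\mu<n$.
\end{proof}

\section{On the joint values of $\mu_{n,1},\dots,\mu_{n,n}$}
\label{sec:joint}

For Theorem \ref{thm:joint}, we let the coordinates of $\alpha$ take turns
at having a long block of zero digits. This idea goes back to Erd\H{o}s
\cite{Er}, and Schleischitz \cite{Schl} developed it for numbers with
prescribed irrationality exponents. We choose the remaining digits at
random.

\begin{proof}[Proof of Theorem \ref{thm:joint}]
  For $k\ge1$, let $i\in\{1,\dots,n\}$ be congruent to $k$ modulo $n$. Put
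  \[
    N_k=(k!)^2,\qquad M_k=\lfloor(1+\min\{\mu_i,k\})N_k\rfloor,
  \]
  and let the binary digits of $\alpha_i\in[0,1]$ vanish at the positions
  in the block $(N_k,M_k]$. Note that $M_k\le N_{k+1}/(k+1)$. All other
  digits of $\alpha_1,\dots,\alpha_n$ are chosen by independent tosses of
  a fair coin. The $\alpha_i$ are independent and their laws have no
  atoms. Hence $\alpha$ is almost surely totally irrational, and every set
  of probability one is uncountable.

  Fix $\nu>n$. For a large integer $h$, put
  $L=\lfloor(\nu+1)\log_2h\rfloor$ and define $k$ by $N_k<L\le N_{k+1}$.
  Set $z_i(h)=\min\{M_k,L\}-N_k$ if $i\equiv k\pmod n$, and $z_i(h)=0$
  otherwise. Since $M_{k-1}=o(L)$, we have prescribed $z_i(h)+o(L)$ of the
  first $L$ digits of $\alpha_i$. These $L$ digits are therefore
  distributed like those of a uniform element of $[0,1]$, conditioned on
  an event of probability $2^{-z_i(h)-o(L)}$. If $q$ is an integer with
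  $0<|q|\le h$, changing the later digits moves $q\alpha_i$ by at most
  $h2^{-L}\le2h^{-\nu}$. Consequently, uniformly in such $q$ and in
  $t\in\R$,
  \begin{equation}
    \label{eq:prob}
    \mathbb{P}\bigl(\norm{q\alpha_i+t}\le h^{-\nu}\bigr)
    \le 2^{z_i(h)+o(L)}\cdot 6h^{-\nu}=2^{z_i(h)}h^{-\nu+o(1)} .
  \end{equation}

  \smallskip
  \emph{Vectors with at least two non-zero coordinates.} If $x$ is such a
  vector, of height $h$, then $x_i\ne0$ and $z_i(h)=0$ for some $i$.
  Fixing the other coordinates of $\alpha$, we see from \eqref{eq:prob}
  that $\norm{x\cdot\alpha}\le h^{-\nu}$ has probability at most
  $h^{-\nu+o(1)}$. This is summable over $x$ for every $\nu>n$. So these
  vectors almost surely give an exponent at most $n$.

  \smallskip
  \emph{Vectors on the axes.} We claim that $w_1(\alpha_i)=\mu_i$ almost
  surely. The lower bound follows from
  $\norm{2^{N_k}\alpha_i}\le2^{N_k-M_k}$ for $k\equiv i\pmod n$. For the
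  upper bound, let $\mu_i<\nu<\infty$, and let $E_h$ be the event that
  $|h\alpha_i-p|\le h^{-\nu}$ for some $p$ coprime to $h$. It suffices to
  show that $\sum_h\mathbb{P}(E_h)$ converges. Write $z=z_i(h)$.

  From $z\le\mu_iN_k$ and $z\le L-N_k$ we get $z\le\mu_iL/(\mu_i+1)$, so
  \eqref{eq:prob} yields
  \[
    \mathbb{P}(E_h)\le h^{-(\nu-\mu_i)/(\mu_i+1)+o(1)} .
  \]
  This is summable over the powers of $2$. If $h$ is not a power of $2$,
  if $z>0$ and if $E_h$ occurs, then
  \[
    \frac1h\le\norm{\frac{2^{N_k}p}{h}}
    \le\norm{2^{N_k}\alpha_i}+2^{N_k-L}\le2^{1-z}.
  \]
  Thus, when $h$ is not a power of $2$, either $E_h$ is empty or
  $2^z\le2h$. By \eqref{eq:prob}, we then have
  $\mathbb{P}(E_h)\le h^{1-\nu+o(1)}$, which is summable because $\nu>2$.
  This proves the claim.

  \smallskip
  A non-zero vector on the $i$th axis lies in $\cC_{n,\ell}$ exactly when
  $i\le\ell$. As $\mu_1\ge n$, we conclude that, almost surely,
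  $\mu_{n,\ell}(\alpha)=\max\{\mu_1,\dots,\mu_\ell\}=\mu_\ell$ for every
  $\ell$.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

As in \cite{BK}, the condition $H(v)<H(u)$ may be replaced by
$H(v)<C\,H(u)$ for any fixed $C>0$. Indeed, the proof of Lemma
\ref{lem:box} gives $|u_1|>KT$ for any fixed $K$, and allowing
$H(v)\le Ch$ in the definition of $S_h$ affects only the implied
constants.

No choice of a totally irrational $\beta\in\R^{n-\ell}$ would extend
Theorem \ref{thm:small} below $\ell+1$. To see this, let $T$ be a large
denominator of a convergent of $\beta_1$. Minkowski's theorem gives a
non-zero $(u,v_1)\in\Z^{\ell}\times\Z$ with $|u_1|<T^{1+\epsilon}$, all
other coordinates less than $T$ in absolute value, and
$\norm{u\cdot\theta+v_1\beta_1}\le T^{-\ell-1-\epsilon}$. By \eqref{eq:cf}
we have $u\ne0$. For almost every $\theta$, Lemma \ref{lem:bc}(b) in
dimension $\ell+1$ then forces $|u_1|>T$, as in Lemma \ref{lem:box}. Hence
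$\mu_{n,\ell}(\theta,\beta)\ge\ell+1$ for almost every $\theta$. The
smaller values found in \cite{Mo,Roy,CR} are thus exceptional in every
such fibre.

Finally, the methods of \cite{BK} give information beyond Theorems 1 and 2
of that paper, which we have not tried to recover. They provide criteria
for Lebesgue and Hausdorff measure with a general approximating function,
and effective examples with prescribed gaps on the curve
$(\xi^n,\dots,\xi)$.

\end{document}
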